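\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Existence of optimal maps for the distance cost on spaces with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that Monge's original transport problem has a solution in every complete, locally compact, geodesically complete space with curvature bounded above, provided the initial measure is absolutely continuous. Geodesics may branch, and no lower curvature bound is assumed.
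\end{abstract}

\section{Introduction}

We solve Monge's problem, with the distance as cost, on spaces with an upper curvature bound in the sense of Alexandrov. Let us first recall the problem. Given probability measures $\mu,\nu$ on a metric space $(X,d)$, one looks for a minimizer of
$$\int_X d(x,T(x))\,d\mu(x)$$
among Borel maps $T$ with $T_\sharp\mu=\nu$. Kantorovich's relaxation minimizes $\int d(x,y)\,d\pi$ among plans, that is, measures $\pi$ on $X\times X$ with marginals $\mu$ and $\nu$. Optimal plans exist in great generality. The question is whether one of them is induced by a map.

In Euclidean space, for absolutely continuous $\mu$, the answer is positive. The strategy goes back to Sudakov \cite{Su}, and complete proofs were given in \cite{EG,CFM,TW,AP}. Feldman and McCann \cite{FM} treated Riemannian manifolds. The mass travels along geodesics, called transport rays, and the main point is to show that a set of positive measure cannot meet each ray in a single point. This needs an argument even for straight rays: there are disjoint segments in $\R^3$ whose midpoints form a set of positive measure (see \cite{AKP}). In curved spaces, the usual argument slides a set along the rays and bounds its volume from below, using a lower bound on the Ricci curvature. An upper curvature bound gives the opposite volume inequality, and it allows geodesics to branch.

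Following Lytchak and Nagano \cite{LN}, we call a space GCBA if it is separable, locally compact, has curvature bounded above, and every local geodesic in it can be prolonged beyond its endpoints. Examples are Euclidean buildings, locally finite CAT(0) complexes without free faces, and all CAT$(\kappa)$ metrics on topological manifolds. Such a space carries a canonical measure $\mm$, which is the Hausdorff measure $\HH^n$ on its $n$-dimensional part. We prove the following.

\begin{theorem}\label{main}
Let $(X,d)$ be a complete geodesic GCBA space. Let $\mu,\nu$ be Borel probability measures on $X$ with finite first moments, and assume $\mu\ll\mm$. Then there is a Borel map $T$ with $T_\sharp\mu=\nu$ and
$$\int_X d(x,T(x))\,d\mu(x)=\min_\pi\int_{X\times X}d(x,y)\,d\pi(x,y),$$
the minimum being taken over all plans from $\mu$ to $\nu$.
\end{theorem}

The geometric content lies in the next statement. Given a $1$-Lipschitz function $u$, we call a unit speed geodesic \emph{descending} if $u$ decreases along it at unit rate.

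\begin{theorem}\label{rays}
Let $u$ be a $1$-Lipschitz function on a GCBA space. Suppose that each point of an open set $U$ is the origin of a descending geodesic of length $\tau>0$. Then every measurable set $E\subset U$ with $\mm(E)>0$ contains two distinct points $x,x'$ such that $x'$ lies on every descending geodesic of length $\tau$ starting at $x$.
\end{theorem}

\begin{corollary}\label{cut}
In a complete geodesic GCBA space, the cut locus of any nonempty closed set $A$ is negligible. That is, for $\mm$-almost every $x\notin A$, the shortest paths from $A$ to $x$ extend beyond $x$ as shortest paths from $A$.
\end{corollary}

\begin{remark}
The singular points of a GCBA space can be dense, and its curvature need not be bounded below on any open set. So these results do not reduce to the Riemannian ones by localization. To our knowledge, they are new already for CAT(0) metrics on $\R^3$.
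\end{remark}

We now describe the closest earlier work. For the distance cost, Bianchini and Cavalletti \cite{BC} treated non-branching spaces under a non-degeneracy condition, which follows from the measure contraction property. Cavalletti treated RCD spaces \cite{Ca2} and an obstacle problem \cite{Ca1}. Branching is allowed in the theorem of Champion and De Pascale on normed spaces \cite{CD} and in its extension to projective metrics by Kobayashi \cite{Ko}; both rely on straight lines being geodesics. For the quadratic cost on CAT(0) spaces, B\"erd\"ellima \cite{Bd} works under additional assumptions on angles and on the disintegration of the Hausdorff measure.

We borrow several techniques. Transport geodesics are read off from a first order inequality for the potential at regular points, as Bertrand \cite{Be} did for the quadratic cost under a lower curvature bound. Approximation by finitely many targets, and the conclusion from two points on one ray, are in the spirit of \cite{CD}. Secondary variational problems come from \cite{AP,AKP}. We also use Alexandrov's subdivision of triangles and the exponential random shifts of \cite{MPX}.

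Section 2 collects properties of GCBA spaces and proves a flatness estimate. Section 3 opens with an outline of the main argument and then proves the three results above. Section 4 shows that Theorem \ref{main} fails for strictly convex costs.

\section{Properties of spaces with curvature bounded above}

\subsection{Known results}

We refer to \cite{BH} for CAT(0) geometry. Balls $B(z,s)$ are closed, and geodesics are minimizing and have constant speed. In a CAT(0) space, $T_y$ denotes the tangent cone at $y$. The map $\log_y$ into $T_y$ is $1$-Lipschitz, and $|\log_yw|=d(y,w)$. We write $|v-v'|$ for the distance in $T_y$, and $\la v,v'\ra=|v||v'|\cos\angle(v,v')$.

Angles are at most their Euclidean comparison angles, and the distance between two geodesics is a convex function. For a geodesic $\gamma$ starting at $y$, the function $t\mapsto d^2(p,\gamma(t))-t^2|\dot\gamma|^2$ is convex. By the first variation formula, its right derivative at $0$ is $-2\la\log_yp,\log_y\gamma(1)\ra$. Any four points satisfy \cite[Proposition 2.4]{St}
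\begin{equation}\label{quad}
d^2(y,w)+d^2(y',z)\le d^2(y',w)+d^2(y,z)+2\,d(y,y')\,d(z,w).
\end{equation}

A point $y$ is \emph{regular} if $T_y$ is a Euclidean space.

\begin{theorem}[{\cite[Theorems 1.2--1.4 and Section 5]{LN}}]\label{LN}
In a GCBA space, $\mm$ is locally finite and is concentrated on a union of disjoint open sets $M^n$, $n\ge0$. Each $M^n$ is locally bi-Lipschitz to $\R^n$, and $\mm=\HH^n$ on it. Almost every point of $M^n$ is regular. At every point, the tangent cone is the pointed Gromov--Hausdorff limit of the rescaled spaces.
\end{theorem}

For points $p,x,y$ of a CAT(0) space, with $m$ the midpoint of $x$ and $y$, put
$$h(p;x,y)=\tfrac12d^2(p,x)+\tfrac12d^2(p,y)-\tfrac14d^2(x,y)-d^2(p,m)\ \ge 0 .$$
Let $\beta(z,s)$ be the supremum of $h$ over triples in $B(z,s)$.

\begin{definition}\label{flat}
Fix $n\geq1$ and $C_0$. A complete CAT(0) space $Z$ with base point $o$ is \emph{$\delta$-flat} if:
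\begin{itemize}
\item $B(o,1000)$ is compact, and geodesics in it extend up to its boundary sphere;
\item $o$ and $\HH^n$-almost all points of this ball have tangent cone $\R^n$;
\item $C_0^{-1}s^n\le\HH^n(B(z,s))\le C_0s^n$ for $z\in B(o,500)$ and $s\le500$;
\item $\beta(o,1000)\le\delta$.
\end{itemize}
\end{definition}

\begin{remark}\label{blowup}
Let $o\in M^n$, $n\ge1$, be a regular point of a GCBA space of curvature $\le0$. By Theorem \ref{LN}, there is $C_0$ such that, for every $\delta>0$, a small ball around $o$ is $\delta$-flat after any sufficiently large rescaling. Indeed, midpoints converge to midpoints in the blow-up, and $h$ vanishes in $\R^n$.
\end{remark}

Until Proposition \ref{local} included, $Z$ is $\delta$-flat and $\delta$ is small. Constants denoted by $C$, or implicit in $O(\cdot)$, depend only on $n$ and $C_0$. For regular $y\in B(o,100)$ and $s\le100$, the map $\log_y$ sends $B(y,s)$ onto the ball of radius $s$ in $T_y$, because the image is compact and dense.

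\subsection{A flatness estimate}

We show that most balls of radius $s$ are Euclidean up to an error of order $s^{5/2}$ in distances. It is essential for Section 3 that this exponent exceeds $2$. Set
$$\theta(y;w,w')=d^2(w,w')-|\log_yw-\log_yw'|^2\ \ge0 .$$
Let $D(x,y,z)\ge0$ be $\pi$ minus the sum of the angles of the triangle $xyz$, with $D=0$ if two vertices coincide.

\begin{lemma}\label{theta}
For distinct points $y,w,w'$ we have $h(w';y,w)\le d(y,w)\,d(y,w')\,D(y,w,w')$. For $y,w,w'\in B(z,s)$, with $z\in B(o,100)$ and $s\le100$, we have $\theta(y;w,w')\le2\beta(z,3s)$.
\end{lemma}

\begin{proof}
Let $\gamma$ go from $y$ to $w$ in unit time, and let $f(t)=d^2(w',\gamma(t))-t^2d^2(y,w)$. Then $\theta=f(1)-f(0)-f'(0^+)$. By convexity,
$$h(w';y,w)=\tfrac12f(0)+\tfrac12f(1)-f(\tfrac12)\le\theta/2 .$$
Moreover $\theta/2=d(y,w)d(y,w')(\cos\alpha-\cos\tilde\alpha)$, where $\alpha\le\tilde\alpha$ are the angle and the comparison angle at $y$. Since $\tilde\alpha-\alpha\le D$, the first claim follows. For the second, extend $\gamma$ to $[-1,1]$. Then $\theta\le f(1)-2f(0)+f(-1)=2h(w';\gamma(-1),\gamma(1))$.
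\end{proof}

\begin{lemma}\label{average}
Let $I(r,\varrho)$ be the integral of $D$, with respect to $(\HH^n)^{\otimes3}$, over the triples in $B(o,\varrho)$ of diameter at most $r$. Then $I(r,14)\le Cr^{2n+1.55}$ for all $r>0$.
\end{lemma}

\begin{proof}
For a triple $\Delta$ of distinct points, let $\Delta_i$ be obtained by keeping the $i$-th vertex and replacing the other two by their midpoints with it. We claim that
\begin{equation}\label{patch}
D(\Delta_1)+D(\Delta_2)+D(\Delta_3)\le D(\Delta).
\end{equation}
Suppose the three midpoints are distinct. Add the angles of the three corner triangles and of the middle one. The three angles at each midpoint add up to at least $\pi$, and the middle triangle has $D\ge0$. This gives \eqref{patch}. If exactly two midpoints coincide, one angle of $\Delta$ vanishes and the corresponding corner contributes $0$. The angles of the two other corners at the third midpoint add up to at least $\pi$, and \eqref{patch} follows again. The remaining case is trivial.

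Let $r\le1/2$ and $\varrho\le15$. Suppose that $\Delta=(x,y,z)$ is such that $\Delta_1$ lies in $B(o,\varrho)$ and has diameter at most $r$. Then $\Delta$ lies in $B(o,\varrho+r)$. Prolong $[x,y]$ and $[x,z]$ by the factor $1/(2r)$, to points $y^*,z^*\in B(x,1)$. By convexity of the distance and Lemma \ref{theta},
$$\theta(x;y,z)\le4r^2\theta(x;y^*,z^*)\le8\delta r^2 .$$
Also $|\log_xy-\log_xz|\le2r$. So $\Delta$ has diameter at most $2(1+\delta)r$.

For fixed $x$, the map sending $y$ to the midpoint of $x$ and $y$ is $\frac12$-Lipschitz, and its image contains $B(x,1)$. It therefore pushes $\HH^n$ to a measure that is at least $2^n\HH^n$ on $B(x,1)$. The same remarks apply to $\Delta_2$ and $\Delta_3$. Integrating \eqref{patch}, we get
$$3\cdot4^n\,I(r,\varrho)\le I\big(2(1+\delta)r,\ \varrho+r\big).$$
Start from $\varrho=14$ and iterate until the diameter exceeds $1/2$. The radius stays at most $15$, and the last integral is at most $C$. Since $\log_23>1.55$, the lemma follows when $\delta$ is small.
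\end{proof}

\begin{lemma}\label{sup}
For $z\in B(o,10)$ and $s,\lambda\in(0,1]$,
$$\beta(z,s)\le C(\lambda s)^{-3n}\int_{B(z,4s)^3}h\ +\ C\lambda\,\beta(z,20s).$$
\end{lemma}

\begin{proof}
Write $\beta^*=\beta(z,20s)$. We first show that, for $q_1,q_2\in B(z,4s)$, the function $h(\cdot\,;q_1,q_2)$ is $C\beta^*/s$-Lipschitz on $B(z,4s)$. Let $\gamma:[-16s,16s]\to Z$ be a unit speed geodesic with $\gamma(0)\in B(z,4s)$. For $q\in B(z,4s)$, the convex function $F_q(t)=d^2(q,\gamma(t))-t^2$ satisfies
$$F_q(16s)+F_q(-16s)-2F_q(0)\le2\beta^*.$$
So $F_q$ is the sum of an affine function and a convex function with values in $[0,2\beta^*]$. The latter is $C\beta^*/s$-Lipschitz on $[-8s,8s]$. Up to a constant, $h(\gamma(t);q_1,q_2)$ equals $\frac12F_{q_1}+\frac12F_{q_2}-F_q$, with $q$ the midpoint of $q_1,q_2$. It takes values in $[0,\beta^*]$, so its affine part has slope $O(\beta^*/s)$. This proves the Lipschitz bound.

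Now let $p,x,y\in B(z,s)$, let $m$ be the midpoint of $x,y$, and put $g=h(\cdot\,;x,y)$. Then $g\ge0$ and $g(m)=0$. For any $a,b$ with midpoint $c$, direct expansion gives
$$g(a)+g(b)-2g(c)=h(x;a,b)+h(y;a,b)-2h(m;a,b)\le h(x;a,b)+h(y;a,b).$$
Choose $p'\in B(z,3s)$ such that $m$ is the midpoint of $p,p'$. Let $a,b,x',y'$ be within $\lambda s$ of $p,p',x,y$ respectively. Then $d(c,m)\le\lambda s$, and the Lipschitz bound gives
$$g(p)\le g(p)+g(p')-2g(m)\le h(x';a,b)+h(y';a,b)+C\lambda\beta^* .$$
It remains to average over $a,b,x',y'$.
\end{proof}

\begin{proposition}\label{good}
For every $\Lambda\ge1$ there is a measurable set $G_\Lambda\subset B(o,10)$ of regular points such that $\HH^n(B(o,10)\setminus G_\Lambda)\le C/\Lambda$ and
$$\beta(z,s)\le\Lambda s^{7/2}\qquad\text{for all }z\in G_\Lambda,\ 0<s\le30 .$$
\end{proposition}

\begin{proof}
Let $W(s)=\int_{B(o,10)}\beta(z,s)\,d\HH^n(z)$. By the three previous lemmas and Fubini's theorem,
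$$W(s)\le C\lambda^{-3n}s^{3.55}+C\lambda W(20s)\qquad(s\le1).$$
Fix $\lambda$ with $C\lambda\,20^{3.55}\le1/2$. As $W$ is bounded on $[1,20]$, iteration gives $W(s)\le Cs^{3.55}$. Apply Chebyshev's inequality at each dyadic scale $s\le 1$ and sum. For $s\ge1$ the bound follows from $\delta\le1$.
\end{proof}

\begin{lemma}[Charts]\label{chart}
Let $z_0\in B(o,10)$ be regular and $\chi=\log_{z_0}$.

a) If $s\le5$ and $y\in B(z_0,s)$ is regular, there is a linear isometry $A:T_y\to T_{z_0}$ with
$$|A\log_yw-(\chi w-\chi y)|\le C\beta(z_0,6s)/s\qquad\text{for }w\in B(z_0,2s).$$

b) If $z_0\in G_\Lambda$, $R\le1/10$ and $y\in B(z_0,3R)$ is regular, there is a linear isometry $A_y:T_y\to T_{z_0}$ with
$$|A_y\log_yw-(\chi w-\chi y)|\le C\Lambda\max\{R,d(z_0,w)\}^{5/2}\qquad\text{for }w\in B(z_0,1).$$
\end{lemma}

\begin{proof}
a) Put $\beta=\beta(z_0,6s)$. On $B(z_0,2s)$, both $\chi$ and $\log_y$ preserve squared distances up to $2\beta$, by Lemma \ref{theta}. Hence
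$$\la\chi w-\chi y,\chi w'-\chi y\ra=\la\log_yw,\log_yw'\ra+O(\beta).$$
Take an orthonormal basis $(e_i)$ of $T_y$ and points $w_i$ with $\log_yw_i=se_i$. The vectors $(\chi w_i-\chi y)/s$ have Gram matrix $\mathrm{Id}+O(\beta/s^2)$. By polar decomposition, they are within $O(\beta/s^2)$ of an orthonormal basis $(Ae_i)$. Now take $w'=w_i$ in the identity above.

b) Apply a) for $s=3R\cdot2^k\le1$. Testing on the points $w_i$ shows that the isometries for $s$ and $2s$ differ by $O(\Lambda s^{3/2})$. Let $A_y$ be the isometry for $s=3R$, and sum the geometric series.
\end{proof}

\section{Optimal map on a GCBA space}

Here is the plan of the proof. We do not push volume forward along the rays. We start from finitely many points $y$ and shoot geodesics backwards, with velocities $\xi\in T_y$ that would be optimal if the space were the flat space $T_y$. In a CAT(0) space these geodesics are truly optimal, and they spread at least as fast as in $T_y$. So Lebesgue measure on the set of such velocities produces measures of bounded density.

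The difficulty is to keep the total volume of these velocities bounded below as the finite set gets finer. We refine it by induction. At each step we first move a short way along the current geodesics. By the density bound, most of them arrive at points where Proposition \ref{good} applies, and there the refinement is a Euclidean computation. The losses are summable, and the limit yields Theorem \ref{rays}. In the last subsection we deduce Theorem \ref{main}.

\subsection{Cells}

Let $K=B(o,10)\subset Z$. Let $u:Z\to\R$ be $1$-Lipschitz, and assume that a descending geodesic of length $1$ starts at each point of $K$. Then
\begin{equation}\label{HL}
u(w)=\min_{w'\in Z}\Big\{u(w')+\frac{d^2(w,w')}{2t}+\frac t2\Big\}\qquad(w\in K,\ 0<t\le1).
\end{equation}
For $y$ regular, $\xi\in T_y$ and $S>0$, define
$$b^S_{y,\xi}(w)=\la\xi,\log_yw\ra-\frac{d^2(y,w)}{2S}.$$
For $y\in K$ and $|\xi|\le2$, choose a geodesic $\gamma_{y,\xi}:[0,1]\to Z$ with $\log_y\gamma_{y,\xi}(t)=t\xi$. The choice can be made Borel in $\xi$, since a continuous surjection between compact metric spaces has a Borel section.

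\begin{lemma}\label{transfer}
Let $0<t<S\le1$ and $z=\gamma_{y,\xi}(t)$. For all $y'\in Z$,
\begin{equation}\label{tr1}
b^S_{y,\xi}(y')+\frac{d^2(z,y')}{2t}\ge\frac{t|\xi|^2}2+\Big(\frac1{2t}-\frac1{2S}\Big)d^2(y,y').
\end{equation}
If $z$ is regular and $\zeta=-t^{-1}\log_zy$, then for all $y',w\in Z$,
\begin{equation}\label{tr2}
b^S_{y,\xi}(y')+\frac{d^2(w,y')}{2t}\ge\frac{t|\xi|^2}2+b^{S-t}_{z,\zeta}(w).
\end{equation}
\end{lemma}

\begin{proof}
Put $p=d(y,y')$ and $q=d(z,w)$. Since the logarithms are $1$-Lipschitz,
$$d^2(z,y')\ge t^2|\xi|^2+p^2-2t\la\xi,\log_yy'\ra,\qquad d^2(y,w)\ge t^2|\xi|^2+q^2+2t\la\zeta,\log_zw\ra .$$
The first inequality is \eqref{tr1}. Inserting both in \eqref{quad} gives
$$d^2(w,y')\ge t^2|\xi|^2+(p-q)^2-2t\la\xi,\log_yy'\ra+2t\la\zeta,\log_zw\ra .$$
Now \eqref{tr2} follows from $p^2/S\le(p-q)^2/t+q^2/(S-t)$.
\end{proof}

\begin{definition}
A \emph{configuration of size $r$} is a finite set $Y\subset K$ of regular points, $r^2$-dense in $K$, together with a function $\psi:Y\to\R$ such that $|\psi-u|\le r^2$. Given $S\in[\frac12,1]$, the \emph{cell} of $y\in Y$ is
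$$N_y=\big\{\xi\in T_y:\ \psi(y')\ge\psi(y)+b^S_{y,\xi}(y')+r^{2.01}\ \text{ for all }y'\in Y\setminus\{y\}\big\}.$$
A \emph{pair} is a couple $(y,\xi)$ with $y\in Y\cap B(o,5-2S)$ and $\xi\in N_y$. We equip the set of pairs with $S^n$ times Lebesgue measure on each cell, and we denote the total mass by $M(Y,\psi,S)$.
\end{definition}

In what follows, $r$ is always smaller than a constant depending only on $n$ and $C_0$.

\begin{lemma}\label{cells}
Every pair satisfies $|\xi|\le2$ and
\begin{equation}\label{barrier}
u(w)\ge u(y)+b^S_{y,\xi}(w)-Cr^2\qquad\text{for all }w\in Z .
\end{equation}
For $0<t<S$, the image of the measure on pairs under $(y,\xi)\mapsto\gamma_{y,\xi}(t)$ is at most $t^{-n}\HH^n$. In particular $M(Y,\psi,S)\le C$.
\end{lemma}

\begin{proof}
If $\xi\neq0$, test the definition of $N_y$ on a point of $Y$ within $r^2$ of a point $w$ with $\log_yw=\xi/(2|\xi|)$. This gives
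$$\tfrac12+3r^2\ge|\xi|(\tfrac12-r^2)-(\tfrac12+r^2)^2,$$
so $|\xi|\le2$. For $w\in K$, inequality \eqref{barrier} follows from the density of $Y$, because $b^S_{y,\xi}$ is $C$-Lipschitz on $K$. For $w\notin K$ we have $d(y,w)\ge6$, so $b^S_{y,\xi}(w)\le-d(y,w)\le u(w)-u(y)$.

Let $W_y$ be the open set of points $z$ for which $y$ is the unique minimizer of $\psi+d^2(z,\cdot)/2t$ on $Y$. These sets are disjoint. By \eqref{tr1}, $\gamma_{y,\xi}(t)\in W_y$ for every pair. If moreover $\gamma_{y,\xi}(t)$ lies in a Borel set $A$, then $t\xi\in\log_y(A\cap W_y)$. This last set has measure at most $\HH^n(A\cap W_y)$. Summing over $y$ gives the density bound.
\end{proof}

The margin $r^{2.01}$ will be produced by the following lemma.

\begin{lemma}\label{shift}
Let $Y\subset K$ have at most $Cr^{-2n}$ points. For $p$ in a finite measure space $V$, let $Y_p\subset Y$ be nonempty and let $c_p$ be a function on $Y_p$, both depending measurably on $p$. Then there is $\psi$ on $Y$, with $|\psi-u|\le r^2$, such that the following holds outside a fraction $8r^{0.009}$ of $V$. The minimum of $\psi+c_p$ on $Y_p$ is attained at one point, and all other values exceed it by at least $2r^{2.01}$.
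\end{lemma}

\begin{proof}
Take $\psi(y)=u(y)-r^{2.001}\omega_y$, with independent standard exponential variables $\omega_y$. Fix $p$ and $y\in Y_p$, and condition on the other variables. By lack of memory, the probability that $y$ is the minimizer with the required gap is at least $\exp(-2r^{0.009})$ times the probability that $y$ is the minimizer. Summing over $y$, we see that $p$ is exceptional with probability at most $2r^{0.009}$. By Markov's inequality, the conclusion holds with probability at least $3/4$. Finally, $\max\omega_y\le r^{-0.001}$ with probability at least $1/2$.
\end{proof}

\subsection{Refinement of a configuration}

\begin{proposition}\label{refine}
Let $a=\frac1{100(n+2)}$, $\ep=r^a$, $S\in[\frac12+2\ep,1]$ and $S'=S-2\ep$. For every configuration $(Y,\psi)$ of size $r$ there is a configuration $(Y',\psi')$ of size $r'=r^{1.01}$ with
$$M(Y',\psi',S')\ge M(Y,\psi,S)-C\ep .$$
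\end{proposition}

\begin{proof}
Write $M=M(Y,\psi,S)$. We use the parameters
$$\Lambda=\ep^{-n-1},\quad L=r^{0.1},\quad R=r^{0.95},\quad\rho=r^{0.97},\quad s=r^{1.1},\quad e=r^{2.3}.$$
Note that $a\le1/300$, $\Lambda/\ep=r^{-0.01}$ and $\Lambda R^{5/2}=o(e)$ as $r\to0$.

\medskip\noindent\emph{Step 1: patches.}
Let $\{z_j\}$ be a maximal $R$-separated subset of $G_\Lambda\cap B(o,5)$. It has at most $CR^{-n}$ points. By averaging, choose $R_j\in[R,2R]$ so that the shell $\{|d(z_j,\cdot)-R_j|\le\rho\}$ has measure at most $C\rho R^{n-1}$. The sets
$$Q_j=B(z_j,R_j)\setminus\bigcup_{i<j}B(z_i,R_i)$$
are disjoint and cover $G_\Lambda\cap B(o,5)$.

To a pair $(y,\xi)$ we attach the point $z=\gamma_{y,\xi}(\ep)\in B(o,5)$. We \emph{retain} the pair if $z\in G_\Lambda$ and $z$ lies in no shell. By Lemma \ref{cells} and Proposition \ref{good}, the other pairs have mass at most
$$C\ep^{-n}(1/\Lambda+\rho/R)\le C\ep .$$
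For a retained pair, $z$ lies in some $Q_j$, and then $B(z,\rho)\subset Q_j$.

\medskip\noindent\emph{Step 2: three inequalities at $z$.}
Let $P_y=\psi(y)+d^2(y,\cdot)/2\ep$. For a retained pair, put $\zeta=-\ep^{-1}\log_zy$. For all $w\in K$,
\begin{align}
P_y(w)&\ge P_y(z)+\la\zeta,\log_zw\ra+d^2(z,w)/2\ep,\label{I}\\
P_{\tilde y}(w)&\ge P_y(z)+b^{S-\ep}_{z,\zeta}(w)+r^{2.01}\qquad(\tilde y\in Y\setminus\{y\}),\label{II}\\
u(w)&\ge u(z)+b^{S-\ep}_{z,\zeta}(w)-Cr^2.\label{III}
\end{align}
The first holds because $\log_z$ is $1$-Lipschitz. The second follows from the definition of $N_y$ and \eqref{tr2}. For the third, combine \eqref{HL}, \eqref{barrier} and \eqref{tr2} with $u(z)\le u(y)+\ep|\xi|^2/2+\ep/2$.

\medskip\noindent\emph{Step 3: a volume estimate in each patch.}
Fix $j$. Let $\chi=\log_{z_j}$, and use the isometries of Lemma \ref{chart} b). By Lemma \ref{theta}, $\chi$ preserves squared distances on $B(z_j,t)$ up to $C\Lambda t^{7/2}$, for $t\le 1$. To a retained pair with $z\in Q_j$ we attach the vectors
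$$v=A_z\zeta,\qquad p(y,\xi)=\chi z+S'v .$$
Consider a second such pair, with data marked by a tilde. Put $\Delta=\chi\tilde z-\chi z$ and $\ell=d(z,\tilde z)$. Then $|\Delta|\le\ell\le4R$ and $\ell^2-|\Delta|^2\le e$.

Suppose first that $\tilde y=y$. Adding \eqref{I} for the two pairs gives $\la\tilde v-v,\Delta\ra\ge\ell^2/\ep-e$. Hence
$$|\tilde p-p|\,\ell\ge\la\tilde p-p,\Delta\ra\ge\frac{S-\ep}{\ep}\,\ell^2-2e .$$
It follows that $(S-\ep)\ell/\ep\le|\tilde p-p|+\sqrt{2e/\ep}$. Since $\ep|\tilde\xi-\xi|\le\ell$ and $\sqrt{2e/\ep}\le\ep s$, we get
\begin{equation}\label{expand}
(S-\ep)|\tilde\xi-\xi|\le|\tilde p-p|+\ep s .
\end{equation}

Suppose now that $\tilde y\ne y$. Adding \eqref{II} for the two pairs gives
$$\la\tilde v-v,\Delta\ra\ge2r^{2.01}-\frac{\ell^2}{S-\ep}-e .$$
Hence $\la\tilde p-p,\Delta\ra\ge r^{2.01}-2e$, and so $|\tilde p-p|\ge r^{1.06}/5>4s$.

Let $F_{j,y}$ be the set of $\xi$ such that $(y,\xi)$ is retained and $z\in Q_j$. Let $V_{j,y}$ be the open $2s$-neighbourhood of $p(y,F_{j,y})$. We have just seen that, for fixed $j$, the sets $V_{j,y}$ are disjoint. We claim that their Lebesgue measures satisfy
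\begin{equation}\label{vol}
|V_{j,y}|\ge(1+\ep)^{-n}(S-\ep)^n|F_{j,y}| .
\end{equation}
Let $\Sigma$ be the closure of $\{(\xi,q):\xi\in F_{j,y},\ |q-p(y,\xi)|\le s\}$. For $\xi\in F_{j,y}$, its section contains a ball of radius $s$. For fixed $q$, its section is empty unless $q\in V_{j,y}$, and has diameter at most $(2+\ep)s/(S-\ep)$ by \eqref{expand}. Fubini's theorem and the isodiametric inequality give \eqref{vol}. With $V_j=\bigcup_yV_{j,y}$, we conclude that
\begin{equation}\label{total}
\sum_j|V_j|\ge M-C\ep .
\end{equation}

\medskip\noindent\emph{Step 4: the new configuration.}
Let $Y'\subset K$ be an $r'^2$-dense set of at most $Cr'^{-2n}$ regular points. Apply Lemma \ref{shift}, with $r'$ in place of $r$, to the disjoint union of the $V_j$. For $p\in V_j$ we take
$$Y'_p=Y'\cap B(z_j,3R),\qquad c_p(w)=\frac{|\chi w-p|^2}{2S'} .$$
We obtain $\psi'$ and an exceptional set of relative measure at most $\ep$.

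Fix a non-exceptional $p\in V_j$, and let $y'$ be the minimizer. Fix also a retained pair with $z\in Q_j$ and $|p-p(y,\xi)|<2s$. Put $f=u+c_p$. Let $w\in B(z,L)$ and $\ell=d(z,w)$. We write \eqref{III} in the chart and use $1/S'-1/(S-\ep)\ge\ep$. This gives
$$f(w)-f(z)\ge\frac\ep2\ell^2-C\big(s\ell+r^2+\Lambda\max\{R,\ell\}^{5/2}\big).$$
For $\rho\le\ell\le L$, each of the three error terms is at most $r^{0.04}\ep\ell^2$. Therefore
\begin{equation}\label{growth}
f(w)\ge f(z)+\ep\ell^2/4\qquad(\rho\le\ell\le L).
\end{equation}
Comparison with a point of $Y'$ within $r'^2$ of $z$ gives $(\psi'+c_p)(y')\le f(z)+Cr^2$. Since $r^2=o(\ep\rho^2)$, it follows from \eqref{growth} that $d(y',z)<\rho$. In particular $y'\in Q_j$ and $y'\in B(o,5-2S')$. Define
$$\xi'=A_{y'}^{-1}(p-\chi y')/S'\in T_{y'} .$$
Then $|A_{y'}\xi'-v|\le3\rho$ and $|\xi'|\le3$.

\medskip\noindent\emph{Step 5: $\xi'$ lies in the new cell of $y'$.}
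Let $w\in Y'\setminus\{y'\}$ and $\ell=d(z,w)$. We must show that
$$\Phi:=\psi'(w)-\psi'(y')-b^{S'}_{y',\xi'}(w)\ge r'^{2.01}.$$
If $\ell\le L$, Lemma \ref{chart} b) gives
$$\Phi=(\psi'+c_p)(w)-(\psi'+c_p)(y')+O\big(\Lambda\max\{R,\ell\}^{5/2}\big).$$
For $w\in B(z_j,3R)$, the choice of $\psi'$ yields $\Phi\ge2r'^{2.01}-e\ge r'^{2.01}$. For $w\notin B(z_j,3R)$ we have $\ell\ge R$, and \eqref{growth} yields $\Phi\ge\ep\ell^2/8\ge r'^{2.01}$.

Suppose finally that $\ell>L$. Let $w_1$ and $w_1'$ be the points at the fraction $L/\ell$ of the geodesics from $z$ to $w$ and from $y'$ to $w$. By convexity, $d(w_1,w_1')\le\rho$. Applying Lemma \ref{chart} b) to $w_1$ and $w_1'$, we get
$$\frac L\ell\Big(\la\zeta,\log_zw\ra-\la\xi',\log_{y'}w\ra\Big)=\la v,\chi w_1-\chi z\ra-\la A_{y'}\xi',\chi w'_1-\chi y'\ra+O(\Lambda L^{5/2}).$$
The right-hand side is $O(\rho+\Lambda L^{5/2})$. Together with \eqref{III} and $d(y',z)<\rho$, this gives
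$$\Phi\ge\frac\ep2\ell^2-C(\rho+\Lambda L^{5/2})\frac\ell L\ge\frac\ep4\ell^2\ge r'^{2.01},$$
because $\rho+\Lambda L^{5/2}\le2r^{0.04}\ep L^2$.

\medskip
We have attached a new pair $(y',\xi')$ to each non-exceptional $p$. The point $y'$ determines $j$, since $y'\in Q_j$. For fixed $y'$, the map $p\mapsto\xi'$ is a similarity of ratio $1/S'$. Hence $M(Y',\psi',S')\ge(1-\ep)\sum_j|V_j|$, and \eqref{total} completes the proof.
\end{proof}

\subsection{Descending geodesics}

\begin{proposition}\label{local}
There are $\delta,c>0$, depending only on $n$ and $C_0$, with the following property. Let $Z$ be $\delta$-flat, let $u$ be as above, and let $E$ be measurable with $\HH^n(B(o,5)\setminus E)<c$. Then there is $x\in E$ from which exactly one descending geodesic of length $1/4$ starts, and the midpoint of this geodesic belongs to $E$.
\end{proposition}

\begin{proof}
Let $V$ be the ball of radius $1/2$ in $T_o$, and let $c_0=|V|/4$. Put $r_{k+1}=r_k^{1.01}$ and $\ep_k=r_k^a$. Fix $r_0$ so small that the previous lemmas apply, that $8r_0^{0.009}\le1/2$, that $2\sum\ep_k\le1/2$, and that the total loss $C\sum\ep_k$ in Proposition \ref{refine} is at most $c_0$.

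We first construct a configuration of size $r_0$. Let $\chi=\log_o$. Apply Lemma \ref{shift} to an $r_0^2$-dense set $Y$ of regular points, with $Y_p=Y$ and $c_p(w)=|\chi w-p|^2/2$ for $p\in V$. Let $p$ be non-exceptional, with minimizer $y$, and choose $w_0$ with $\chi w_0=p$. Comparison with a point of $Y$ near $w_0$ gives
$$\tfrac12d^2(y,w_0)-d(y,w_0)\le C(\delta+r_0^2),$$
so $y\in B(o,3)$. Let $A$ be given by Lemma \ref{chart} a) with $s=5$, and put $\xi=A^{-1}(p-\chi y)$. For $w\in Y\setminus\{y\}$,
$$\psi(w)-\psi(y)-b^1_{y,\xi}(w)=(\psi+c_p)(w)-(\psi+c_p)(y)+O(\delta)\ge r_0^{2.01},$$
provided $\delta$ is small in terms of $r_0$. Thus $M(Y,\psi,1)\ge2c_0$.

Proposition \ref{refine} now yields configurations of size $r_k$, with $S_k\ge1/2$ and mass between $c_0$ and $C$. Let $\eta_k$ be the image of the measure on pairs under $(y,\xi)\mapsto\gamma_{y,\xi}|_{[0,1/4]}$. These measures live on the compact set of geodesics in $B(o,5)$ of speed at most $2$. Let $\eta$ be a weak limit of a subsequence. It has mass at least $c_0$. By Lemma \ref{cells}, its image under $\gamma\mapsto\gamma(t)$ is at most $t^{-n}\HH^n$.

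Combine \eqref{barrier} with \eqref{tr1} for $t=1/4$, and pass to the limit. Every $\gamma$ in the support of $\eta$ satisfies, with $x=\gamma(1/4)$,
$$u(w)+2d^2(x,w)\ge u(\gamma(0))+\tfrac18|\dot\gamma|^2+d^2(\gamma(0),w)\qquad\text{for all }w\in Z .$$
Let $w$ be the endpoint of any descending geodesic of length $1/4$ from $x$. The left-hand side then equals $u(x)-\frac18$, which is at most $u(\gamma(0))+\frac14|\dot\gamma|-\frac18$. Hence
$$\tfrac18(|\dot\gamma|-1)^2+d^2(\gamma(0),w)\le0 .$$
So $w=\gamma(0)$, and $\gamma$ run backwards is the only descending geodesic of length $1/4$ from $x$.

Take $c=c_0/(4^n+8^n)$. The density bounds show that, with positive $\eta$-measure, both $\gamma(1/4)$ and $\gamma(1/8)$ belong to $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rays}]
By Theorem \ref{LN}, $E$ has a regular point of density $o$ in some $M^n$. Here $n\ge1$, since a geodesic starts at $o$. If the curvature is at most $0$, rescale around $o$ by a large factor. By Remark \ref{blowup}, Proposition \ref{local} applies and gives the result.

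In general, rescale so that the curvature is at most $1$, and assume $u(o)=0$. Let $B\subset U\cap M^n$ be a compact CAT(1) ball around $o$, of radius less than $1/10$. The Euclidean cone over $B$ is CAT(0), by Berestovskii's theorem \cite[II.3.14]{BH}. Its geodesics near $(1,o)$ lie in flat sectors over geodesics of $B$, so they can be prolonged. Thus a neighbourhood of $(1,o)$ is GCBA. It is bi-Lipschitz to an open subset of $\R^{n+1}$, and $\hat E=\{(t,x):x\in E\}$ has positive measure in every neighbourhood of $(1,o)$.

The map $\Psi(t,x)=(t\cos u(x),\,t\sin u(x))$ is $1$-Lipschitz from the cone to $\R^2$. Let $\hat u$ be its second component. If $\sigma$ is a descending geodesic in $B$ starting at $x$, then $\Psi$ maps the cone over $\sigma$ isometrically onto a plane sector. The downward vertical segment from $\Psi(t,x)$ therefore lifts to a descending geodesic for $\hat u$ lying over $\sigma$. For $(t,x)$ near $(1,o)$ and $\sigma$ of a fixed small length, these lifts have length bounded below.

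The case of curvature at most $0$ now gives distinct points $(t,x),(t',x')\in\hat E$ such that the second lies on all these lifts from the first. So $x'$ lies on every descending geodesic of length $\tau$ from $x$. Finally $x'\ne x$, because $\cos u>0$ on $B$, so the vertical segment is not radial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cut}]
Let $u=d(\cdot,A)$ and $\tau>0$. The points $x'$ for which some $x\ne x'$ satisfies $u(x)=u(x')+d(x,x')$ form a $\sigma$-compact set. By Theorem \ref{rays}, its complement is negligible in $\{u>\tau\}$.
\end{proof}

\subsection{Selection of an optimal map}

Let $X,\mu,\nu$ be as in Theorem \ref{main}. By the Hopf--Rinow theorem, balls in $X$ are compact. By Kantorovich duality \cite[Chapter 5]{Vi}, there is a $1$-Lipschitz function $u$ such that a plan is optimal if and only if it is concentrated on
$$\Gamma=\{(x,y):u(x)-u(y)=d(x,y)\}.$$
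We also use \cite[Theorem 1(a)]{BGMS}: for a Borel cost with values in $[0,\infty]$ on a product of Polish spaces, an optimal plan of finite cost is concentrated on a cyclically monotone Borel set.

\begin{lemma}\label{select}
Let $g:X\to\R$ be bounded and Borel. There is an optimal plan, concentrated on a Borel set $\Gamma'\subset\Gamma$, with the following property. For $\mu$-almost every $x$, there are no $(x,y_1),(x,y_2)\in\Gamma'$ with $g(y_1)<g(y_2)$ and $y_2\ne x$.
\end{lemma}

\begin{proof}
Let $f=\arctan u$. The functional $\pi\mapsto\int f(x)g(y)\,d\pi$ is weakly continuous on plans, as one sees by approximating $g$ in $L^1(\nu)$ by bounded continuous functions. Let $\pi$ minimize it on the compact set of optimal plans. Then $\pi$ is optimal for the cost equal to $f(x)g(y)$ plus a constant on $\Gamma$, and to $+\infty$ elsewhere. So $\pi$ is concentrated on a Borel set $\Gamma'\subset\Gamma$ such that
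\begin{equation}\label{mono}
(f(x)-f(x'))(g(y)-g(y'))\le0
\end{equation}
whenever $(x,y),(x',y')\in\Gamma'$ and $(x,y'),(x',y)\in\Gamma$.

Suppose that the conclusion fails. By countable additivity, there are $x_0\in X$, $\tau>0$ and $q\in\R$ for which the following analytic set $E$ has positive $\mu$-measure. It consists of the points $x$ of $U=\{d(x_0,\cdot)<\tau\}$ that admit $(x,y_1),(x,y_2)\in\Gamma'$ with
$$g(y_1)<q<g(y_2),\qquad d(x_0,y_2)\ge2\tau .$$
Then $\mm(E)>0$. Define
$$\tilde u(w)=\min\{u(p)+d(w,p):\ d(x_0,p)=2\tau\}.$$
This function is $1$-Lipschitz, and it has a descending geodesic of length $\tau$ from each point of $U$. For $x\in E$, it coincides with $u$ along any geodesic from $x$ to $y_2$, until this geodesic reaches the sphere of radius $2\tau$. The first segment of length $\tau$ of such a geodesic is therefore descending for $\tilde u$.

By Theorem \ref{rays}, there are distinct $x,x'\in E$ such that $x'$ lies on a geodesic from $x$ to the point $y_2$ attached to $x$. Let $y_1'$ be the point $y_1$ attached to $x'$. The pairs $(x,x')$, $(x',y_2)$ and $(x',y_1')$ belong to $\Gamma$, hence so does $(x,y_1')$. But $f(x)>f(x')$ and $g(y_2)>q>g(y_1')$. This contradicts \eqref{mono}.
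\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{select} twice. First take $g=-\arctan u$. If $(x,y_1),(x,y_2)\in\Gamma$ and $g(y_1)<g(y_2)$, then $u(y_2)<u(x)$, so $y_2\ne x$ automatically. We thus obtain an optimal plan $\pi$ and a Borel function $\ell$ such that $d(x,y)=\ell(x)$ for $\pi$-almost every $(x,y)$.

Set $T(x)=x$ on $\{\ell=0\}$. Partition $\{\ell>0\}$ into countably many Borel sets $A_i$ with $\operatorname{diam}A_i<\frac12\inf_{A_i}\ell$. Let $\mu_i,\nu_i$ be the marginals of the restriction of $\pi$ to $A_i\times X$. They are concentrated on disjoint sets, so no plan between them charges the diagonal.

When $\mu_i\neq0$, apply Lemma \ref{select} to these two measures, normalized, with an injective Borel function $g:X\to[0,1]$. After removing the diagonal from $\Gamma'$, almost every section of $\Gamma'$ is a single point. So there is an optimal plan from $\mu_i$ to $\nu_i$ induced by a Borel map $T_i$. Its cost is at most that of the restriction of $\pi$. Setting $T=T_i$ on $A_i$, we get $T_\sharp\mu=\nu$, and the cost of $T$ is at most that of $\pi$.
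\end{proof}

\section{Other costs}

Theorem \ref{main} is specific to the distance cost. The following elementary example, a thickened tripod, shows that it fails for every cost $\varphi(d(x,y))$ with $\varphi$ increasing and strictly convex.

Glue three copies of $[0,\infty)\times\R^{n-1}$ along their boundaries. The result is a geodesically complete CAT(0) space. Let $\mu$ be uniform on $[1,2]\times[0,1]^{n-1}$ in the first sheet. Let $\nu$ be uniform on the union of the corresponding boxes in the two other sheets. Folding these two sheets onto one preserves the cost of every plan, and gives a Euclidean problem between two translates of a box. By Jensen's inequality, the translation is its only optimal plan.

An optimal plan induced by a map would therefore translate each point and then choose a sheet. The set of points sent to the second sheet would have density $1/2$ almost everywhere in the box, which is impossible. With the distance cost, by contrast, points on the same ray can exchange their destinations for free. This is the freedom used in Lemma \ref{select}.

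\end{document}
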